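\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\adm}{\widetilde{d}}
\newcommand{\af}{\widetilde{f}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Smooth Distance Approximation from Two Uniform Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Approximate geometric data structures usually give answers that jump as the query point moves. Abdelkader and Mount showed that this can be avoided for the distance to the boundary of a convex polytope in $\RE^d$. They obtained a smooth absolute $\eps$-approximation, with optimal gradient and Hessian bounds, that is evaluated in $O(\log(1/\eps))$ time from $O(1/\eps^{d/2})$ storage. Their proof blends local approximations over a hierarchy of Macbeath ellipsoids.

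We give a short, self-contained proof of their theorem. The data structure is a single array, which holds one tangent hyperplane for each point of a uniform grid of spacing about $\sqrt{\eps}$. One inequality shows that the ellipsoid method can search this array in logarithmic time. Smoothness comes from blending the answers over a second grid, of spacing about $\eps$, which is never stored.
\end{abstract}

\section{Introduction} \label{sec:intro}

Distance queries are often issued inside a feedback loop, as in motion planning or gradient descent, and there a discontinuous answer can cause the computation to oscillate. It is therefore natural to ask for approximate data structures whose output is a smooth function of the query point.

A basic instance concerns a convex polytope $\Omega \subset \RE^d$ and its \emph{boundary distance function}
\[
    d_{\Omega}(x) ~=~ \min_{p \in \partial \Omega} \|x - p\|, \qquad x \in \Omega,
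\]
where $\|\cdot\|$ is the Euclidean norm. Abdelkader and Mount~\cite{AbM23} proved that $d_\Omega$ has a smooth approximation with small storage and logarithmic query time. The purpose of this paper is to prove their theorem by elementary means.

\subsection{On Covers and Grids} \label{sec:prior}

The proof in~\cite{AbM23} lifts $\Omega$ to a body in $\RE^{d+1}$ and covers this body by a hierarchy of Macbeath ellipsoids. The size and degree of the hierarchy are bounded by results on approximate polytope membership~\cite{AFM17,AbM18}. The topmost ellipsoids are projected back to $\RE^d$, the projections are shown to have bounded overlap, and the derivatives of a partition of unity on these skinny patches are estimated term by term. The same authors later simplified the membership structure, bounding its size through the volume entropy of the Hilbert metric~\cite{AbM24}, and extended the blending method to distances from point sets~\cite{AbM25}. Both of these papers also rely on Macbeath regions.

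In~\cite{AbM23} one cover has to be small, searchable, and suitable for blending. We separate these requirements, and uniform grids then suffice.

\begin{itemize}
\item \emph{The patches used for blending need not be stored.} A grid of spacing $\eps$ has too many vertices to tabulate. However, a query involves only $2^d$ of them, and their values can be requested from any discontinuous structure at query time.

\item \emph{The stored hyperplanes need no search structure.} We index them by the points of a coarse grid, in such a way that a hyperplane giving a poor answer also tells us on which side to look for a good one. A cutting-plane method does the rest.
\end{itemize}

The ingredients are classical. Partitions of unity on cubes go back to Whitney (see Stein~\cite{Ste70}), and the mollifier and the cancellation that we use to bound derivatives both appear in~\cite{AbM23}. Our choice of hyperplanes is the analog for functions of the constructions of Dudley~\cite{Dud74} and Bronshteyn and Ivanov~\cite{BrI76}, expressed through the proximal map of Moreau~\cite{Mor65} and Minty~\cite{Min62}. The search is the ellipsoid method of Shor, Yudin, and Nemirovskii, whose tolerance of approximate cuts is well known~\cite{GLS88}. Convex minimization at query time was used by Arya, da Fonseca, and Mount~\cite{AFM18b}, on top of a Macbeath hierarchy and with polylogarithmic cost. What appears to be new is that a Dudley-type sample can be searched directly (Lemma~\ref{lem:cut}), and that blending can be separated from the data structure altogether.

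\subsection{Main Result} \label{sec:result}

Throughout, $d$ is a constant, and hidden factors depend only on $d$. We may assume that $\eps \leq 1/2$, since otherwise the constant function $\diam(\Omega)/2$ is a valid approximation.

\begin{theorem}[Abdelkader and Mount~\cite{AbM23}] \label{thm:main}
For every convex polytope $\Omega \subset \RE^d$ and $0 < \eps \leq 1/2$, there is a $C^\infty$ function $\adm_\Omega$ such that $d_\Omega(x) \leq \adm_\Omega(x) \leq d_\Omega(x) + \eps \cdot \diam(\Omega)$ for all $x \in \Omega$. Its value and gradient at any $x \in \Omega$ can be computed from a data structure with
\[
    \text{Query time} ~=~ O(\log(1/\eps)) \qquad\text{and}\qquad
    \text{Storage} ~=~ O(1/\eps^{d/2}).
\]
Moreover, for all $x \in \Omega$,
\[
    \big\|\nabla \adm_\Omega(x)\big\| ~=~ O(1) \qquad\text{and}\qquad
    \big\|\nabla^2 \adm_\Omega(x)\big\| ~=~ O\bigg(\frac{1}{\eps \cdot \diam(\Omega)}\bigg).
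\]
\end{theorem}

In~\cite{AbM23} the polytope is scaled to unit diameter, so the Hessian bound is written there as $O(1/\eps)$.\footnote{The dependence on the diameter is forced. If $\Omega$ is a segment of length $D$ and $\eps \leq 1/4$, the second difference at the midpoint with step $2\eps D$ shows that $|\adm_\Omega''| \geq 1/(2\eps D)$ somewhere.} We work in the real RAM and, as in~\cite{AbM23}, evaluate the exponential function at unit cost. For convenience we use the floor function to index an array. Section~\ref{sec:extra} shows that no real number actually needs to be rounded.

Section~\ref{sec:blend} shows how to smooth an arbitrary approximation, and Section~\ref{sec:apx} presents the discontinuous data structure. Section~\ref{sec:together} combines the two. We write $B_R$ for the closed ball of radius $R$ about the origin.

\section{Blending on a Virtual Grid} \label{sec:blend}

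Let $\mu(t) = \exp(-1/(1-t^2))$ for $|t| < 1$ and $\mu(t) = 0$ otherwise. This is the standard $C^\infty$ mollifier. For $x = (x_1, \ldots, x_d)$, define
\[
    \phi(x) ~=~ \prod_{i=1}^d \frac{\mu(x_i)}{\sum_{j \in \ZZ} \mu(x_i - j)}.
\]
The denominators are smooth, positive, and 1-periodic. Hence $\phi$ is smooth and non-negative, it vanishes with all its derivatives outside $(-1,1)^d$, and $\sum_{z \in \ZZ^d} \phi(x - z) = 1$ for all $x$. Since $\phi$ depends only on $d$, its derivatives of any fixed order are $O(1)$.

\begin{lemma} \label{lem:blend}
Let $f: \RE^d \to \RE$ be 1-Lipschitz, let $0 < \delta \leq 1/(2d)$, and let $V: \RE^d \to \RE$ be any function satisfying $f \leq V \leq f + \delta$ on $B_2$. Then
\[
    \af(x) ~=~ \sum_{z \in \ZZ^d} \phi\Big(\frac{x}{\delta} - z\Big) \cdot \big( V(\delta z) + \sqrt{d}\,\delta \big)
\]
is $C^\infty$, and for every $x_0 \in B_1$:
\begin{description}
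\item[$(i)$] $f(x_0) \leq \af(x_0) \leq f(x_0) + 3 d \delta$,
\item[$(ii)$] $\|\nabla \af(x_0)\| = O(1)$ and $\|\nabla^2 \af(x_0)\| = O(1/\delta)$,
\item[$(iii)$] $\af(x_0)$ and $\nabla \af(x_0)$ can be computed from $2^d$ values of $V$ on $B_2$ in $O(\log(1/\delta))$ additional time.
\end{description}
\end{lemma}

\begin{proof}
The sum is locally finite, so $\af$ is smooth and can be differentiated termwise. Fix $x_0$, and define the constants $e_z = V(\delta z) + \sqrt{d}\,\delta - f(x_0)$. Since the weights sum to one, for all $x$ we have
\begin{equation} \label{eq:blend}
    \af(x) ~=~ f(x_0) + \sum_{z \in \ZZ^d} \phi\Big(\frac{x}{\delta} - z\Big) \cdot e_z.
\end{equation}
At $x = x_0$, only the $2^d$ vertices $z$ of a unit grid cell containing $x_0/\delta$ contribute to this sum or to its derivatives. They satisfy $\|\delta z - x_0\| \leq \sqrt{d}\,\delta \leq 1$, so $\delta z \in B_2$ and
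\[
    0 ~\leq~ e_z ~\leq~ (2\sqrt{d} + 1)\,\delta ~\leq~ 3 d \delta.
\]
This gives~$(i)$. Differentiating Eq.~\eqref{eq:blend} $k \geq 1$ times at $x_0$ leaves $2^d$ terms of size $O(\delta^{-k} \cdot \delta)$, which gives~$(ii)$. For~$(iii)$, locate the cell by a binary search in each coordinate, and evaluate the $2^d$ terms in the definition of $\af$ together with their gradients.
\end{proof}

\section{Approximating a Concave Function} \label{sec:apx}

It remains to supply $V$. The only properties of the boundary distance that we need are concavity and the Lipschitz bound. In this section, let $f: \RE^d \to \RE$ be any concave 1-Lipschitz function, and let $0 < \delta \leq 1/2$.

\subsection{Proximal Points and Tangents} \label{sec:prox}

For $y \in \RE^d$, the \emph{proximal point} $p(y)$ is the point $u$ that maximizes $f(u) - \frac{1}{2}\|u - y\|^2$. It exists and is unique, because this objective is strictly concave and tends to $-\infty$ as $\|u\| \to \infty$. Writing $p = p(y)$, define the \emph{tangent} of $y$ to be the affine function
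\[
    \ell_y(x) ~=~ f(p) + \ang{p - y, \, x - p}.
\]

Given a query point $x$, fix a supergradient $s$ of $f$ at $x$, that is, a vector with $f(u) \leq f(x) + \ang{s, u - x}$ for all $u$. Since $f$ is 1-Lipschitz, $\|s\| \leq 1$. We call $x^* = x - s$ the \emph{target} of $x$. The query algorithm does not know the target, which appears only in the analysis. The next lemma is the inequality on which everything rests.

\begin{lemma} \label{lem:key}
For all $x, y \in \RE^d$, with $p = p(y)$,
\[
    0 ~\leq~ \ell_y(x) - f(x) ~\leq~ \ang{p - x, \, y - x^*} - \|p - x\|^2.
\]
\end{lemma}

\begin{proof}
For $0 < t \leq 1$, compare $p$ with $p + t(x - p)$. By the concavity of $f$ and the maximality of $p$,
\[
    f(p) + t \big(f(x) - f(p)\big) - \tfrac{1}{2}\|p - y + t(x - p)\|^2 ~\leq~ f(p) - \tfrac{1}{2}\|p - y\|^2.
\]
Cancelling common terms, dividing by $t$, and letting $t \to 0$ gives $f(x) \leq \ell_y(x)$. For the upper bound, the supergradient inequality gives $f(p) - f(x) \leq \ang{x - x^*, p - x}$, and therefore
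\[
    \ell_y(x) - f(x) ~\leq~ \ang{p - x, \, (x - x^*) - (p - y)} ~=~ \ang{p - x, \, y - x^*} - \|p - x\|^2. \qedhere
\]
\end{proof}

\subsection{Approximation through Tabulation} \label{sec:table}

The right-hand side in Lemma~\ref{lem:key} is at most $\|y - x^*\|^2/4$, which suggests sampling $y$ at spacing about $\sqrt{\delta}$. Let $r = \sqrt{\delta}$ and $m = \lceil \sqrt{d}/r \rceil$. The entire data structure is an array that stores $p(y)$ and $f(p(y))$ for each point $y$ of the grid
\[
    G ~=~ \tfrac{1}{m}\ZZ^d \cap [-4,4]^d.
\]
It has $(8m+1)^d = O(1/\delta^{d/2})$ entries. Any $c \in B_4$ can be \emph{rounded} coordinatewise to $y = \lfloor m c \rfloor / m \in G$, and then $\|y - c\| \leq r$.

Let $B^*$ be the ball of radius $r$ about the target $x^*$. If the entry found by rounding $c$ gives a poor answer, then it separates $c$ from all of $B^*$.

\begin{lemma} \label{lem:cut}
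Suppose that $\|y - c\| \leq r$ and $\ell_y(x) > f(x) + \delta$. Then $\ang{p(y) - x, \, w - c} < 0$ for all $w \in B^*$.
\end{lemma}

\begin{proof}
Let $g = p(y) - x$. The vectors $y - x^*$ and $c - w$ differ by at most $2r$ in norm, so Lemma~\ref{lem:key} yields
\[
    \delta ~<~ \ang{g, c - w} + 2 r \|g\| - \|g\|^2 ~\leq~ \ang{g, c - w} + r^2.
\]
Since $r^2 = \delta$, the claim follows.
\end{proof}

\subsection{Approximation through Cutting Planes} \label{sec:search}

We search the array using the basic step of the ellipsoid method~\cite{GLS88}, whose proof we include for completeness.

\begin{lemma} \label{lem:ellipsoid}
There is a constant $\rho < 1$ such that, given an ellipsoid $E$ with center $c$ and a vector $g \neq 0$, one can compute in $O(1)$ time an ellipsoid of volume at most $\rho \cdot \vol(E)$ that contains $\{w \in E : \ang{g, w - c} \leq 0\}$.
\end{lemma}

\begin{proof}
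After an affine transformation, the set to be enclosed is $\{w \in B_1 : w_1 \geq 0\}$. On this set $w_1^2 \leq w_1$, so for any $t > 0$ it lies in the ellipsoid $\|w\|^2 + t(w_1^2 - w_1) \leq 1$. Completing the square shows that the ratio of this ellipsoid's volume to that of $B_1$ is
\[
    \frac{1}{\sqrt{1+t}} \left(1 + \frac{t^2}{4(1+t)}\right)^{d/2} ~=~ 1 - \frac{t}{2} + O(t^2),
\]
which is less than $1$ for a sufficiently small constant $t$.
\end{proof}

Let $N = O(\log(1/\delta))$ be the least integer such that $\rho^N 4^d < r^d$. Given $x \in B_2$, set $E \gets B_4$ and $v \gets +\infty$, and repeat the following $N$ times, with $c$ denoting the current center of $E$.
\begin{enumerate}
\item If $\|c\| > 4$, set $g \gets c$. Otherwise, round $c$ to $y \in G$, and set $v \gets \min(v, \ell_y(x))$ and $g \gets p(y) - x$.
\item If $g = 0$, stop. Otherwise, replace $E$ by the ellipsoid of Lemma~\ref{lem:ellipsoid}.
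\end{enumerate}
Let $V(x)$ be the final value of $v$. The procedure is deterministic, so $V$ is a function of $x$ alone.

\begin{theorem} \label{thm:concave}
For any concave 1-Lipschitz $f: \RE^d \to \RE$ and $0 < \delta \leq 1/2$, the above structure uses $O(1/\delta^{d/2})$ storage and, given $x \in B_2$, computes in $O(\log(1/\delta))$ time a value $V(x)$ with $f(x) \leq V(x) \leq f(x) + \delta$.
\end{theorem}

\begin{proof}
Each iteration takes constant time, and $V(x) \geq f(x)$ by Lemma~\ref{lem:key}. Suppose that $V(x) > f(x) + \delta$, so that every tangent examined has $\ell_y(x) > f(x) + \delta$. The search cannot have stopped early, since $p(y) = x$ implies $\ell_y(x) = f(x)$.

We claim that $B^* \subseteq E$ throughout. Initially this holds because $\|x^*\| \leq 3$ and $r \leq 1$. In each iteration, all $w \in B^*$ satisfy $\ang{g, w - c} < 0$. This follows from Lemma~\ref{lem:cut} when $\|c\| \leq 4$, and from $\ang{c, w} \leq 4\|c\| < \|c\|^2$ otherwise. So the next ellipsoid also contains $B^*$. But after $N$ iterations, $\vol(E) \leq \rho^N \vol(B_4) < \vol(B^*)$, a contradiction.
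\end{proof}

\section{Putting it Together} \label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Omega$ has unit diameter and contains the origin, so that $\Omega \subseteq B_1$. Write $\Omega = \bigcap_{j=1}^n \{x : \ang{a_j, x} \leq b_j\}$ with unit vectors $a_j$, and define on all of $\RE^d$
\[
    f(x) ~=~ \min_{1 \leq j \leq n} \big( b_j - \ang{a_j, x} \big).
\]
This function is concave and 1-Lipschitz. It equals $d_\Omega$ on $\Omega$, because the ball of radius $t \geq 0$ about $x$ lies in $\Omega$ exactly when $t \leq f(x)$.

Let $\delta = \eps/(3d)$, take $V$ from Theorem~\ref{thm:concave} (extended by zero outside $B_2$), and let $\adm_\Omega$ be the function $\af$ of Lemma~\ref{lem:blend}. Parts~$(i)$ and~$(ii)$ of that lemma give the error, gradient, and Hessian bounds. By part~$(iii)$, a query costs $2^d$ searches and $O(\log(1/\eps))$ further time. Only the array is stored, and it has size $O(1/\eps^{d/2})$.

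For a polytope of diameter $D$, translate it to contain the origin, construct $\af$ for $\Omega/D$, and set $\adm_\Omega(x) = D \cdot \af(x/D)$. This multiplies the error by $D$, preserves the gradient bound, and divides the Hessian bound by $D$.
\end{proof}

\subsection{Additional Properties} \label{sec:extra}

The proof is now complete. We add three remarks, again for $\Omega$ of unit diameter containing the origin.

\paragraph{Avoiding the floor function.}
The only real numbers that we round are the coordinates of $mc$. As usual with the ellipsoid method~\cite{GLS88}, these can be kept rational and short. For a unit vector $\nu$, let $H_\nu = \{w \in B_1 : \ang{\nu, w} \leq 0\}$. Slightly enlarging and perturbing the ellipsoid of Lemma~\ref{lem:ellipsoid} gives an affine map $T$ with rational coefficients and $|\det T| \leq (1+\rho)/2$, such that $H_\nu$ lies in the interior of $T(B_1)$. The same map works for all unit vectors in an open cap about $\nu$. By compactness, a finite list of caps and maps, depending only on $d$, covers every $\nu$.

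Represent $E$ as $S(B_1)$, where $S(w) = c + Aw$. In Step~2, replace $S$ by $S \circ T$, where $T$ is the map listed for the direction of $A^{\intercal} g$. The analysis is unchanged, with $(1+\rho)/2$ in place of $\rho$. If $q$ is a common denominator for the listed maps, then after $k$ steps the coefficients of $S$ are $O(k)$-bit integers divided by $q^k$. Thus $\lfloor mc \rfloor$ is obtained by ordinary integer arithmetic on $O(\log(1/\eps))$ bits, which is a constant multiple of the length of an array address.

\paragraph{Construction.}
Each entry of the array is found by maximizing $t - \frac{1}{2}\|u - y\|^2$ subject to the $n$ constraints $t \leq b_j - \ang{a_j, u}$. This is a convex quadratic program in $d+1$ variables, which is solvable in $O(n)$ time~\cite{Meg84}. The array is therefore built in $O(n/\eps^{d/2})$ time.

\paragraph{External queries.}
The structure of~\cite{AbM23} also detects query points at distance at least $\eps$ from $\Omega$. To do the same, reject points outside $B_2$, and apply Theorem~\ref{thm:concave} to the concave 1-Lipschitz function $-\dist(\cdot, \Omega)$. The answer is non-negative on $\Omega$ and negative at such points.

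\section{Concluding Remarks} \label{sec:conclusion}

We have proved the smooth approximation theorem of~\cite{AbM23} with one stored grid and one virtual grid. Neither half of the argument is specific to polytopes. Lemma~\ref{lem:blend} smooths any absolute approximation of a Lipschitz function at no cost in storage, and its proof bounds the derivatives of every fixed order $k \geq 1$ by $O(1/\delta^{k-1})$.

Theorem~\ref{thm:concave} also recovers the optimal bounds for approximate polytope membership~\cite{AFM17}. Given a convex body in $B_1$, with $d \geq 2$, sort its supporting halfspaces into $2d$ classes according to the signed coordinate axis closest to the outer normal. Each class intersects in the region below the graph of a concave $\sqrt{d}$-Lipschitz function of $d-1$ variables. A point of the body lies on or below all of these graphs, while a point at distance more than $\eps$ from it lies more than $\eps$ above one of them. So $2d$ arrays of size $O(1/\eps^{(d-1)/2})$ decide approximate membership in $O(\log(1/\eps))$ time.

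Our search uses random access to the array, whereas Macbeath hierarchies are traversed by following pointers. It would be interesting to find an equally simple pointer-based structure. The question raised in~\cite{AbM23} of avoiding spurious local minima is not addressed by our construction.

\end{document}
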